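\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[lem]{Definition}
\newtheorem{rmk}[lem]{Remark}
\newtheorem{ex}[lem]{Example}

\newcommand{\FF}{\mathfrak F}
\newcommand{\Fopd}{\FF^{\mathrm{opd}}}
\newcommand{\Fns}{\FF^{\neg\Sigma\text{-}\mathrm{opd}}}
\newcommand{\Fcyc}{\FF^{\mathrm{cyc}}}
\newcommand{\Fpl}{\FF^{\mathrm{pl}\text{-}\mathrm{cyc}}}
\newcommand{\Fng}{\FF^{\mathrm{ng}\text{-}\mathrm{mod}}}
\newcommand{\Fmod}{\FF^{\mathrm{mod}}}
\newcommand{\Fsurf}{\FF^{\mathrm{surf}\text{-}\mathrm{mod}}}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Pp}{\mathcal P}
\newcommand{\final}{\Oo_{\ast}}
\newcommand{\Ass}{\Oo_{\mathrm{ass}}}
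\newcommand{\CycAss}{\Oo_{\mathrm{cycass}}}
\newcommand{\genus}{\Oo_{\mathrm{genus}}}
\newcommand{\surf}{\Oo_{\mathrm{surf}}}
\newcommand{\dec}{\mathrm{dec}}
\newcommand{\N}{\mathbb N}
\newcommand{\G}{\Gamma}

\begin{document}

\title[Cutting two roses at once]{Cutting two roses at once:\\
surface types as a pushforward, without normal forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Berger and Kaufmann which relates the Feynman categories for planar, cyclic, modular and surface-modular operads. Its substance is that the modular envelope of cyclic orders consists of the topological types of bordered oriented surfaces. We use no normal form. Two one-vertex ribbon graphs of the same type can be cut so that both stay connected and their types still agree, and induction on the number of loops finishes the proof. The argument also joins any two such graphs with $n$ loops by at most $2n$ mutations.
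\end{abstract}

\maketitle

\section*{Introduction}

A cyclic order describes a disc with marked intervals on its boundary. Gluing such discs along a tree gives another disc, while gluing them along a connected graph gives a bordered oriented surface. Berger and Kaufmann \cite{BK} express the passage from trees to graphs as a pushforward along a functor $k$ of Feynman categories, and use it to relate the categories of Table \ref{tab}. We reprove their main result, \cite[Theorem B]{BK}. In the statement, $\final$ is the terminal operation, and $\Ass$, $\CycAss$, $\genus$, $\surf$ are the operations of linear orders, cyclic orders, genus labels and bordered surface types.

\begin{table}[h]
\begin{tabular}{l|l|l}
category&structure at a vertex&components of ghost graphs\\
\hline
$\Fopd$&root&rooted trees\\
$\Fns$&root, linear order of the other flags&rooted trees\\
$\Fcyc$&none&trees\\
$\Fpl$&cyclic order&trees\\
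$\Fng$&none&connected graphs\\
$\Fmod$&genus label&connected graphs\\
$\Fsurf$&surface type&connected graphs
\end{tabular}
\medskip
\caption{\label{tab}The seven Feynman categories.}
\end{table}

\begin{thmA}[Berger--Kaufmann]
There are isomorphisms of Feynman operations
\begin{equation}\label{eq:ops}
i^*\CycAss\cong\Ass,\qquad k_!\final\cong\genus,\qquad k_!\CycAss\cong\surf
\end{equation}
and a commutative diagram of Feynman functors
\begin{equation}\label{eq:main}
\vcenter{\xymatrix{
\Fns\ar[r]^{i'}\ar[d]_{\pi_1}&\Fpl\ar[r]^{j'}\ar[d]_{\pi_2}&\Fsurf\ar[d]^{\pi_3}\\
\Fopd\ar[r]^{i}&\Fcyc\ar[r]^{j}\ar[dr]_{k}&\Fmod\ar[d]^{\pi}\\
&&\Fng}}
\end{equation}
where $i,i'$ forget roots and $j,j',k$ regard trees as graphs. The functors $j,j'$ are connected. The vertical functors are the coverings belonging to equivalences
\begin{equation}\label{eq:equiv}
\begin{aligned}
\Fns&\simeq\Fopd_{\dec}(\Ass),&\qquad\Fpl&\simeq\Fcyc_{\dec}(\CycAss),\\
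\Fmod&\simeq\Fng_{\dec}(\genus),&\Fsurf&\simeq\Fmod_{\dec}(\surf).
\end{aligned}
\end{equation}
Up to isomorphism, $k=\pi j$ is the only factorization of $k$ as a connected functor followed by a covering.
\end{thmA}

The difficulty lies in the last isomorphism of \eqref{eq:ops}, versions of which were proved earlier in \cite{CL,Doubek,Markl}. One has to show that connected ribbon graphs of the same surface type are related by contracting and expanding non-loop edges. After contracting spanning trees, this is a question about \emph{roses}, that is, graphs with one vertex. A \emph{mutation} of a ribbon rose splits the vertex in two by a new edge and then contracts another edge.

\begin{thmB}
Two ribbon roses with $n$ loops and the same surface type are joined, up to isomorphism, by at most $2n$ mutations.
\end{thmB}

To our knowledge, the earlier combinatorial proofs of connectedness all rely on a standard shape for a single graph, as does the classical classification of surfaces \cite{Massey}. In \cite[\S5.3]{BK}, for instance, loops are unnested, interleaved pairs are turned into handles, and the remaining letters are collected. We compare the two roses with each other instead. A loop divides the corners of a rose into two classes, and a cut between corners of different classes leaves the graph connected. Such a cut can be chosen in matching positions on both roses, because \emph{a subset of $\{0,1\}^2$ which projects onto both factors contains two opposite points}. Cutting lowers $n$ by one, and this is the whole induction.

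The same step deals with handles, marked boundaries and unmarked boundaries. It needs no rules for moving them past each other, and no theorem about surfaces, arc complexes or moduli spaces. The only results we quote are the general facts on Feynman categories stated in \S\ref{par:general}.

\medskip
The text has four sections. In \S1 we fix notation for graphs and cyclic words. In \S2 we construct the four operations, and in \S3 the coverings they define. In \S4 we reduce Theorem A to two pushforwards and compute them; Theorem B is proved in \S\ref{par:surfpush}.

\section{Graphs}

\subsection{Basic definitions}
A \emph{graph} $\G=(V,F,\partial,\imath)$ consists of finite sets of vertices and flags, a map $\partial:F\to V$, and an involution $\imath$ of $F$. The fixed points of $\imath$ are the \emph{outer} flags. The other flags are \emph{inner}, and their orbits form the set $E$ of \emph{edges}. \emph{Grafting} two outer flags makes them into an edge. A connected graph, always non-empty, has \emph{loop number} $b_1=|E|-|V|+1$. An \emph{aggregate} is a graph without edges, and the \emph{corolla} $\ast_S$ is the aggregate with one vertex and flag set $S$.

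\subsection{Morphisms of aggregates}\label{par:mor}
We use the morphisms of \cite{BM}, restricted to aggregates and connected fibres. A morphism $\phi:X\to Y$ of $\Fng$ consists of
\begin{itemize}
\item a surjection $\phi_V:V_X\to V_Y$ and an injection $\phi^F:F_Y\to F_X$ with $\phi_V\partial\phi^F=\partial$;
\item an involution $\imath_\phi$ of $F_X$ whose fixed point set is the image of $\phi^F$.
\end{itemize}
The fibres of $\phi_V$ are required to be the vertex sets of the components $\G_v$, $v\in V_Y$, of the \emph{ghost graph} $\G=(V_X,F_X,\partial,\imath_\phi)$. We identify $F_Y$ with its image, and always extend a permutation of a subset by the identity. Composition is then given by composing the maps and setting $\imath_{\psi\phi}=\imath_\phi\imath_\psi$.

Every set $T$ of edges of $\G$ gives a factorization $\phi=\psi\phi_T$, where $\phi_T$ has ghost edges $T$ and the ghost graph of $\psi$ is the contraction $\G/T$. By the definition of composition, every factorization has this form, up to an isomorphism of the middle object. In particular, $\Fng$ is generated by isomorphisms and morphisms with a single ghost edge $\{s,t\}$. The latter are written $\circ_{st}$ if the edge is a loop, and ${}_s\circ_t$ otherwise.

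The morphisms whose ghost graph is a forest form the subcategory $k:\Fcyc\hookrightarrow\Fng$. An object of $\Fopd$ is an aggregate with a distinguished flag, the \emph{root}, at each vertex. The morphisms of $\Fopd$ are those of $\Fcyc$ for which $\phi^F$ preserves roots and each ghost edge contains exactly one root. Forgetting roots defines $i:\Fopd\to\Fcyc$. All three categories are symmetric monoidal under disjoint union.

\subsection{Cyclic words}
A \emph{multicycle} on a finite set $F$ is a finite unordered family $w$ of cyclic words in the alphabet $F$ in which every letter occurs exactly once, cf.\ \cite{Markl}. Empty words are allowed, and $|w|$ is the number of words. Equivalently, $w=(p,\sigma)$, where $p$ is the number of empty words and $\sigma$ is the permutation sending a letter to its successor. The symbols $A,B,C,D$ stand for possibly empty strings.

For a permutation $\tau$ of $F$ put $w\tau=(p,\sigma\tau)$, where $\tau$ is applied first. For $T\subset F$ let $w|_T$ be obtained by erasing the letters outside $T$, \emph{keeping} the words which become empty. Clearly $(w|_T)|_U=w|_U$ for $U\subset T$.

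\begin{lem}\label{lem:erase}
If $\tau$ is a permutation of $T$, then $(w\tau)|_T=(w|_T)\tau$.
\end{lem}

\begin{proof}
Since $\sigma$ and $\sigma\tau$ agree outside $T$, they have the same cycles disjoint from $T$. So both sides have equally many empty words. On both sides, the successor of $x\in T$ is the first element of $T$ in the sequence $\sigma\tau(x),\sigma^2\tau(x),\dots$.
\end{proof}

For the transposition $\tau_{st}$ of two letters one has
\begin{equation}\label{eq:transp}
(sA)(tB)\,\tau_{st}=(sBtA),\qquad (sAtB)\,\tau_{st}=(sB)(tA).
\end{equation}

\section{Decorating functors}

An \emph{operation} is a strong symmetric monoidal functor to $(\mathrm{Set},\times)$. For each operation below, an element over an aggregate is a choice of one decoration per vertex. A morphism acts separately on each component of its ghost graph.

\subsection{Genus labeling as a decoration}
The operation $\genus$ of $\Fng$ decorates each vertex $u$ by a number $n_u\in\N_0$. A morphism gives the vertex $v$ of its target the label
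\begin{equation}\label{eq:genus}
n_v=b_1(\G_v)+\sum_{u\in\G_v}n_u .
\end{equation}
Written as $n_v-1=|E(\G_v)|+\sum_u(n_u-1)$, this rule is visibly compatible with composition.

\subsection{Surface types as a decoration}\label{par:surf}
Suppose that each vertex $u$ carries a multicycle $w_u$ on its flags. For a morphism $\phi$ and a vertex $v$ of its target, with flag set $F_v$, put
\begin{equation}\label{eq:glue}
w_v=(w\,\imath_\phi)|_{F_v},\qquad\text{where } w=\bigsqcup_{u\in\G_v}w_u .
\end{equation}
This is functorial. Indeed, for $\phi:X\to Y$ and $\psi:Y\to Z$, Lemma \ref{lem:erase} gives
\[
\bigl((w\,\imath_\phi)|_{F_Y}\,\imath_\psi\bigr)\big|_{F_Z}=(w\,\imath_\phi\imath_\psi)|_{F_Z}.
\]

\begin{df}
A \emph{surface type} on $S$ consists of a genus $g\in\N_0$ and a multicycle $w=(p,\sigma)$ on $S$ with $|w|\geq1$. We record it as the pair $(n,w)$, where $n=2g+|w|-1$.
\end{df}

Let morphisms act on pairs $(n,w)$ by \eqref{eq:genus} and \eqref{eq:glue}. Isomorphisms just relabel. By \eqref{eq:transp}, the other generators change the words containing $s,t$, and the number $g=(n+1-|w|)/2$, as follows:
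\begin{equation}\label{eq:rules}
\begin{aligned}
{}_s\circ_t:&\quad (sA),\,(tB)\mapsto(AB),&\qquad g_1,g_2&\mapsto g_1+g_2,\\
\circ_{st}:&\quad (sA)(tB)\mapsto(AB),& g&\mapsto g+1,\\
\circ_{st}:&\quad (sAtB)\mapsto(A)(B),& g&\mapsto g.
\end{aligned}
\end{equation}
Hence surface types go to surface types, and they form an operation $\surf$ of $\Fng$. Each empty word produced in \eqref{eq:rules} raises $p$ by one, so these are the gluing rules for $(g,p,\sigma)$ which define $\surf$ in \cite[\S3.3]{BK}. By construction, $(n,w)\mapsto n$ is a morphism $\surf\to\genus$.

\begin{rmk}
The words of $w$ stand for the boundary circles of a surface. The condition $|w|\geq1$ says that the surface is bordered, and is automatic unless $S=\emptyset$. It is explicit in \cite{CL}. It also has to be understood in \cite{BK}, where the set of types is written $\N_0\times\N_0\times\operatorname{Aut}(S)$, since \eqref{eq:rules} never produces the type $(g,0,\emptyset)$ of a closed surface.
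\end{rmk}

\subsection{Cyclic and linear orders}\label{par:orders}
A surface type with $n=0$ is a single cyclic word, that is, a cyclic order. Forests preserve the condition $n=0$. Thus cyclic orders form an operation $\CycAss$ of $\Fcyc$, which composes by the first rule of \eqref{eq:rules}. The label $0$ and the inclusion define morphisms
\[
\zeta:\final\to k^*\genus,\qquad \eta:\CycAss\to k^*\surf .
\]

The operation $\Ass$ of $\Fopd$ decorates a vertex by a linear order $A$ of its non-root flags, and composes by substitution. If $r$ is the root, $A\mapsto(rA)$ is a bijection onto the cyclic orders. The first rule of \eqref{eq:rules} takes $(rAsB),(tC)$ to $(rACB)$, which is the substitution of $C$ for $s$. We obtain an isomorphism
\[
\theta:\Ass\to i^*\CycAss .
\]

\section{Feynman categories and their operations}

\subsection{Pushforwards and coverings}\label{par:general}
The categories $\Fopd,\Fcyc,\Fng$, with corollas as basic objects, are Feynman categories, and $i,k$ are Feynman functors \cite[\S2]{KW}. We need the axioms only through the following two facts.

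First, for a Feynman functor $f:\FF\to\FF'$, the restriction $f^*$ of operations has a left adjoint $f_!$, given by pointwise left Kan extension \cite[\S1.6]{KW}. Explicitly, $f_!\Oo(Y)$ is the set of classes of pairs $(a\in\Oo(X),\ \phi:fX\to Y)$ under the equivalence relation generated by
\begin{equation}\label{eq:kan}
(a,\ \phi\circ f(\psi))\sim(\Oo(\psi)a,\ \phi).
\end{equation}
The adjoint $\hat\xi:f_!\Oo\to\Pp$ of a morphism $\xi:\Oo\to f^*\Pp$ takes $(a,\phi)$ to $\Pp(\phi)\xi(a)$.

Second, for an operation $\Oo$ of $\FF$, the category of elements $\FF_{\dec}(\Oo)$ is a Feynman category, and its projection to $\FF$ is a Feynman functor \cite{KL}. Its objects are the pairs $(X,a\in\Oo(X))$, and its morphisms $(X,a)\to(Y,b)$ are the $\phi:X\to Y$ with $\Oo(\phi)a=b$.

A \emph{covering} is a Feynman functor isomorphic over its target to such a projection. A Feynman functor $f$ is \emph{connected} if all comma categories $(f\downarrow Y)$ are non-empty and connected. A morphism $\xi:\Oo\to f^*\Pp$ amounts to a lift of $f$ to a Feynman functor
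\[
f_\xi:\FF_{\dec}(\Oo)\to\FF'_{\dec}(\Pp),\qquad (X,a)\mapsto(fX,\xi(a)).
\]

\begin{lem}[cf.\ \cite{SW,BKfact}]\label{lem:conn}
The functor $f_\xi$ is connected if and only if $\hat\xi$ is an isomorphism.
\end{lem}

\begin{proof}
The objects of $(f_\xi\downarrow(Y,b))$ are the pairs $(a,\phi)$ with $\Pp(\phi)\xi(a)=b$, and its morphisms are the instances of \eqref{eq:kan} between them. So its set of components is $\hat\xi^{-1}(b)$.
\end{proof}

\subsection{Decorated aggregates}\label{par:decorated}
The objects of $\Fns,\Fpl,\Fmod,\Fsurf$ are aggregates carrying the structures of Table \ref{tab}. A morphism is a morphism of the underlying objects, in $\Fopd,\Fcyc,\Fng,\Fng$ respectively, which glues the structure on the source to the structure on the target. These are precisely the categories of elements of $\Ass,\CycAss,\genus,\surf$, which gives the first three equivalences in \eqref{eq:equiv}.

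For the fourth, $\surf$ is regarded as the operation of $\Fmod$ whose value at $(X,n)$ is the fibre of $\surf(X)\to\genus(X)$ over $n$. Its category of elements is again $\Fsurf$, because a surface type determines its label $n$. This part of Theorem A is a matter of definition in \cite[\S4.4]{BK} as well.

\section{Computing pushforwards}

\subsection{Main diagram}
Propositions \ref{prop:genus} and \ref{prop:surf} below state that $\hat\zeta$ and $\hat\eta$ are isomorphisms. We first deduce the theorem from them.

\begin{proof}[Proof of Theorem A]
The isomorphisms \eqref{eq:ops} are $\theta^{-1},\hat\zeta,\hat\eta$. The equivalences \eqref{eq:equiv}, and with them the vertical coverings, were obtained in \S\ref{par:decorated}. Identify $\Fcyc$ with $\Fcyc_{\dec}(\final)$ and put
\[
i'=i_\theta,\qquad j=k_\zeta,\qquad j'=k_\eta .
\]
The left square and the triangle of \eqref{eq:main} commute because $i'$ lifts $i$ and $j$ lifts $k$. The right square commutes because cyclic orders have $n=0$. By Lemma \ref{lem:conn}, $j$ and $j'$ are connected.

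Any factorization of $k$ through a covering is isomorphic to one given by $k_\xi:\Fcyc\to\Fng_{\dec}(\Pp)$, for some $\xi:\final\to k^*\Pp$. If $k_\xi$ is connected, then $\hat\xi\hat\zeta^{-1}:\genus\to\Pp$ is an isomorphism by Lemma \ref{lem:conn}. By adjunction it is the unique morphism carrying $\zeta$ to $\xi$, and so it identifies the factorization with $\pi j$.
\end{proof}

Since $\hat\zeta$ and $\hat\eta$ are monoidal, it suffices to prove that they are bijective at each corolla. By \S\ref{par:mor} and \eqref{eq:kan}, $k_!\Oo(\ast_S)$ is the set of connected graphs with outer flag set $S$ and vertices decorated by $\Oo$, modulo isomorphisms and contractions of non-loop edges. From now on isomorphisms are understood to fix the outer flags.

\subsection{Genus labeling as a pushforward}

\begin{prop}\label{prop:genus}
The morphism $\hat\zeta:k_!\final\to\genus$ is an isomorphism.
\end{prop}

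\begin{proof}
It takes a connected graph to its loop number. Contracting a spanning tree turns the graph into a rose. For each $n\in\N_0$ there is, up to isomorphism, exactly one rose with outer flag set $S$ and $n$ loops.
\end{proof}

\subsection{Surface types as a pushforward}\label{par:surfpush}
A \emph{ribbon graph} $R$ is a graph with a cyclic order at each vertex. These orders form a multicycle $\nu$ on the flags, and $\beta=\nu\imath$ is the \emph{boundary} of $R$. If $R$ is connected with outer flag set $S$, then $\hat\eta$ takes its class to its \emph{type}
\[
(n,w)=(b_1(R),\ \beta|_S).
\]
In particular, contracting a non-loop edge does not change the type.

Two ribbon roses differ by a \emph{mutation} if they are isomorphic to $G/e_1$ and $G/e_2$, where $G$ is a ribbon graph with two vertices and $e_1\neq e_2$ are edges joining them. Grafting two outer flags commutes with contraction, so it takes mutations to mutations.

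Let $R$ be a ribbon rose of type $(n,w)$, let $x\neq y$ be any two of its flags, and write $\nu=(xAyB)$. The \emph{cut} $R_{xy}$ is the ribbon graph with the two vertices
\[
(t\,xA),\qquad(s\,yB)
\]
and the same edges as $R$, where $s,t$ are new outer flags. Grafting $s$ to $t$ and contracting the resulting edge gives back $R$. Let $w_{xy}$ be obtained from $\beta$ by inserting $s$ just before $x$ and $t$ just before $y$, and then erasing the inner flags.

\begin{lem}\label{lem:cut}
If $R_{xy}$ is connected, its type is $(n-1,\ w_{xy}\tau_{st})$.
\end{lem}

\begin{proof}
There are $n$ edges and two vertices, so the loop number is $n-1$. Put $\mu=(t\,xA)(s\,yB)$. By \eqref{eq:transp}, $\mu\tau_{st}=(s\,xA\,t\,yB)$, which is $\nu$ with $s$ inserted before $x$ and $t$ before $y$. Inserting $s$ before $x$ in a permutation means replacing the value $x$ by $s$ and then sending $s$ to $x$. This commutes with right multiplication by $\imath$. Hence $\mu\tau_{st}\imath=\mu\imath\tau_{st}$ is $\beta$ with the same two insertions. Lemma \ref{lem:erase} now gives $(\mu\imath)|_{S\cup\{s,t\}}=w_{xy}\tau_{st}$.
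\end{proof}

A non-empty cyclic word has one \emph{gap} before each letter, and an empty word has a single gap. When the inner flags are erased from $\beta$, the position just before a flag $x$ falls into a gap of $w$, which we call the \emph{gap of $x$}. Thus $w_{xy}$ is $w$ with $s$ placed in the gap of $x$ and $t$ in the gap of $y$. If $n\geq1$, then $\beta$ has no empty words, so every gap of $w$ is the gap of some flag.

\begin{proof}[Proof of Theorem B]
We use induction on $n$, for all $S$ at once. Let $R,R'$ be ribbon roses of type $(n,w)$. If $n=0$, both are the corolla with cyclic order $w$.

Let $n\geq1$. Choose a loop $e=\{a,\bar a\}$ of $R$ and write $\nu=(CaD\bar a)$. Give the flags in $Ca$ the colour $0$ and those in $D\bar a$ the colour $1$. If $x$ and $y$ have different colours, then each of $xA$ and $yB$ contains one of $a,\bar a$, so $e$ joins the two vertices of $R_{xy}$. Colour the flags of $R'$ in the same way, using a loop $e'$.

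Identify the gaps of $\beta|_S$ and $\beta'|_S$, pairing off the empty words arbitrarily. Call a flag $x$ of $R$ and a flag $x'$ of $R'$ \emph{matched} if they have the same gap. Every flag of either rose belongs to a matched pair. Therefore the colours of the matched pairs form a subset of the square $\{0,1\}^2$ which projects onto both factors. This subset contains two opposite points, since otherwise it would have at most one point on each diagonal and would lie in one side. So there are matched pairs $(x,x')$ and $(y,y')$ such that $x,y$ have different colours and $x',y'$ have different colours.

Both $w_{xy}$ and its analogue $w'_{x'y'}$ for $R'$ arise from $w$ by placing $s$ in the gap of $x$ and $t$ in the gap of $y$. They can differ only if these gaps coincide, and then only in the order of $s$ and $t$. Interchanging $x'$ and $y'$ if necessary, we have $w_{xy}=w'_{x'y'}$. By Lemma \ref{lem:cut}, the roses $R_{xy}/e$ and $R'_{x'y'}/e'$ have the same type and $n-1$ loops. By induction they are joined by at most $2n-2$ mutations.

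Now graft $s$ to $t$ throughout. This turns $R_{xy}$ and $R'_{x'y'}$ into two-vertex graphs $G$ and $G'$, and the chain of mutations into one from $G/e$ to $G'/e'$. One more mutation at each end reaches $G/\{s,t\}=R$ and $G'/\{s,t\}=R'$.
\end{proof}

\begin{prop}\label{prop:surf}
The morphism $\hat\eta:k_!\CycAss\to\surf$ is an isomorphism.
\end{prop}

\begin{proof}
Every class contains a rose, and mutations do not change the class. So $\hat\eta$ is injective by Theorem B.

The image of $\hat\eta$ contains the types with $n=0$ and is closed under $\circ_{st}$. It is therefore enough to obtain each type with $n\geq1$ by applying $\circ_{st}$ to a type with label $n-1$. If $w$ has two words $(A),(B)$, replace them by $(sAtB)$ and keep $g$. Otherwise $w=(A)$ and $g\geq1$, and we take $(sA)(t)$ with genus $g-1$. In both cases \eqref{eq:rules} returns the given type.
\end{proof}

\begin{ex}
The roses $(1\,2\,a\,b\,\bar a\,\bar b)$ and $(1\,a\,2\,b\,\bar a\,\bar b)$ have boundaries $(1\,2\,a\,\bar b\,\bar a\,b)$ and $(1\,a\,\bar b\,\bar a\,2\,b)$. Both have genus one and $w=(1\,2)$. Cutting both at $x=b$, $y=1$ and contracting $\{a,\bar a\}$ gives
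\[
(s\,1\,2\,\bar b\,t\,b)\qquad\text{and}\qquad(2\,s\,1\,\bar b\,t\,b),
\]
two annuli with multicycle $(s\,1\,2)(t)$. Cutting these at $x=s$, $y=t$, with new flags $u,v$, and contracting $\{b,\bar b\}$ gives the corolla $(v\,s\,1\,2\,u\,t)$ in both cases.
\end{ex}

\begin{rmk}
The type also determines the class when all vertices are required to be at least trivalent. Contraction of non-loop edges preserves this condition, and all roses in a chain of mutations have the same valency. A mutation through a graph with a bivalent vertex relates isomorphic roses and can be omitted.
\end{rmk}

\subsection{History}
The gluing rules \eqref{eq:rules} appear in the work of Kaufmann and Penner \cite{KP}. Chuang and Lazarev \cite{CL} identified the modular envelope of the associative operad by way of ribbon graphs and surfaces. Doubek \cite{Doubek} gave a combinatorial proof using canonical expressions and rules for moving boundaries and handles. Markl \cite{Markl} gave an elementary proof in terms of non-$\Sigma$ modular operads. The formulation by coverings and connected functors is developed in \cite{KL,BKfact,BK}, building on the comprehensive factorization of Street and Walters \cite{SW}. Our treatment of that formal part follows these sources.

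Several ingredients of our argument are also known. The description of boundaries by a product of permutations is standard \cite{LZ}, and a related description of contraction by deleting letters occurs in \cite{Yeung}. Mutation is the classical cutting and regluing of a polygon, and is the basic move of both \cite{Doubek} and \cite{BK}, from which we take the name. Comparing surfaces by cutting along non-separating curves or arcs is a familiar method \cite{FM}, as is introducing a common arc into two triangulations to bound their flip distance, cf.\ \cite{PP}. The observation on $\{0,1\}^2$ is a form of the folklore fact that a graph or its complement is connected. What we have not seen elsewhere is its use to choose both cuts at once, which is the step that makes the normal form unnecessary.

\end{document}
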